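\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\fqm}{{\mathbb F}_{q^m}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
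\newcommand{\GRS}{\mathrm{GRS}}
\newcommand{\ev}{\mathrm{ev}}

\title{A direct proof that MDS codes with an error-correcting pair are generalized Reed-Solomon codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\'arquez-Corbella and Pellikaan \cite{mp} proved that an $[n,n-2t,2t+1]$ code with $1\leq t\leq n/2-1$ has a $t$-error-correcting pair if and only if it is a generalized Reed-Solomon code. The pair then consists of generalized Reed-Solomon codes on the same evaluation points. One of their proofs is an induction with a gluing argument, and the other rests on the analogue of Vosper's theorem due to Mirandola and Z\'emor \cite{mz}. We prove the full statement by elementary linear algebra. A single identity between products of minimum weight words gives all the evaluation points at once, for the three codes together and over the ground field.
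\end{abstract}

\section{Introduction}
\label{sec:intro}

Pellikaan \cite{p92} and K\"otter \cite{koetter} showed that a linear code with a $t$-error-correcting pair can be decoded efficiently up to $t$ errors. Generalized Reed-Solomon (GRS) codes of minimum distance $2t+1$ have such a pair, and no other MDS code of that distance and of dimension at least two has one. The case $t=2$ is in \cite{p96}, and the general case is \cite[Theorem 6.2]{mp}. Our purpose is to give a simpler proof of this theorem.

Both earlier proofs first find evaluation points for punctured codes. They then extend these points to the deleted positions, and finally descend from the field of the pair to the field of the code. We need none of these three stages. The reason is that a minimum weight word of an MDS code is determined, up to a scalar, by its zeros. If $(A,B)$ is a pair for $C$, we can split the zeros of such a word of $C^\perp$ between $A$ and $B$ in two ways, and this gives an identity $\ba'*\bb=\ba*\bb'$. The common ratio $\ba'/\ba=\bb'/\bb$ is the evaluation-point sequence.

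Section \ref{sec:mds} contains two lemmas on the zeros of words of MDS codes. Section \ref{sec:grs} recalls GRS codes and gives a criterion to recognize them. Error-correcting pairs are defined in Section \ref{sec:ecp}, and the theorem is proved in Section \ref{sec:main}. In Section \ref{sec:earlier} we compare the proof with the earlier ones and give the sources of its ingredients. Only the textbook facts at the start of Section \ref{sec:mds} are used without proof.

\subsection{Notation}

All codes are linear and $\ff$ is a finite field. A code $V$ has dimension $k(V)$, minimum distance $d(V)$ and dual $V^\perp$. The entry of $\bv\in\ff^n$ at position $l$ is written $\bv(l)$, and $l$ is a \emph{zero} of $\bv$ if $\bv(l)=0$. We write $\ba*\bb$ for the coordinatewise product, $\ba*B$ for $\{\ba*\bb\mid\bb\in B\}$, and $A*B$ for the span of all $\ba*\bb$ with $\ba\in A$ and $\bb\in B$. For a set $R$ of positions, $R-s+l$ stands for $(R\setminus\{s\})\cup\{l\}$.

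\section{MDS codes}
\label{sec:mds}

We use the following facts, for which see \cite[Chapters 1 and 11]{ms}. An $[n,k]$ code is \emph{MDS} if its minimum distance is $n-k+1$, that is, if every nonzero word has at most $k-1$ zeros. Equivalently, any values at any $k$ positions are taken by exactly one word. The dual of an MDS code is MDS, and so is its span over an extension field, which has the same dimension. For an arbitrary code $E$, we have $d(E^\perp)>r$ if and only if any values at any $r$ positions are taken by some word of $E$. In that case $k(E)\geq r$.

\begin{lemma}
\label{zeros}
Let $V$ be an $[n,k]$ MDS code and let $E$ be a code with $d(E^\perp)>r$, where $1\leq r\leq k<n$. If $\bu\neq 0$ and $\bu*E\subseteq V$, then $\bu$ has at most $k-r$ zeros.
\end{lemma}

\begin{proof}
Otherwise choose $k-r+1$ zeros of $\bu$, a position $l$ with $\bu(l)\neq0$, and $r-1$ further positions. This is possible since $k+1\leq n$. Some $\by\in E$ is $1$ at $l$ and $0$ at these further positions. Then $\bu*\by$ is a nonzero word of $V$ with at least $k$ zeros, a contradiction.
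\end{proof}

\begin{defi}
Let $V$ be an $[n,k]$ MDS code and let $S\subseteq\{2,\ldots,n\}$ have $k-1$ elements. We denote by $V[S]$ the unique word of $V$ that is $1$ at position $1$ and $0$ on $S$. It has no zeros outside $S$.
\end{defi}

\begin{lemma}
\label{basis}
Let $V$ be an $[n,k]$ MDS code and let $R\subseteq\{2,\ldots,n-1\}$ have $k-1$ elements. Then the words $\bv_s=V[R-s+n]$, $s\in R$, form a basis of the subcode $V_0=\{\bv\in V\mid \bv(n)=0\}$. If $k\geq2$, then $n$ is their only common zero.
\end{lemma}

\begin{proof}
At a position $s\in R$ only $\bv_s$ is nonzero. So the words are independent, and $k(V_0)=k-1$. At a position $l<n$ outside $R$ all of them are nonzero.
\end{proof}

\section{Generalized Reed-Solomon codes}
\label{sec:grs}

Let $\bx=(x_1,\ldots,x_n)$ consist of distinct elements of $\ff\cup\{\infty\}$, and let $1\leq k<n$. For $f\in\ff[X]$ of degree less than $k$ put $\ev_k(f)=(f(x_1),\ldots,f(x_n))$, where $f(\infty)$ means the coefficient of $X^{k-1}$.

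\begin{defi}
Let $\bu\in\ff^n$ have no zeros. Then
$$
\GRS_k(\bx,\bu)=\{\bu*\ev_k(f)\mid f\in\ff[X],\ \deg f<k\}
$$
is called a \emph{GRS code defined over} $\ff$ with \emph{evaluation-point sequence} $\bx$.
\end{defi}

This is an $[n,k]$ MDS code, since a nonzero $f$ vanishes at no more than $k-1$ points of $\ff\cup\{\infty\}$.

\begin{rem}
\label{dual}
The dual of a GRS code is a GRS code over the same field and with the same evaluation-point sequence. Indeed, the dual of $\GRS_{n-1}(\bx,\mathbf 1)$ is an $[n,1]$ MDS code, so it is spanned by a word $\bw$ without zeros. Since $\ev_k(f)*\ev_{n-k}(h)=\ev_{n-1}(fh)$, the codes $\GRS_k(\bx,\bu)$ and $\GRS_{n-k}(\bx,\bw*\bu^{-1})$ are orthogonal, and their dimensions add up to $n$.
\end{rem}

\subsection{GRS codes and multiplication by $X$}

Suppose that $x_n=\infty$. We write
$$
\bv'\equiv\bx*\bv\qquad\mbox{if}\qquad \bv'(l)=x_l\,\bv(l)\ \mbox{ for all } l<n .
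$$
A word of a GRS code that vanishes at $n$ comes from a polynomial of degree less than $k-1$, so we can multiply by $X$ without leaving the code. This property characterizes GRS codes among MDS codes.

\begin{prop}
\label{criterion}
Let $V$ be an $[n,k]$ MDS code over $\ff$ with $1\leq k<n$. Let $x_1,\ldots,x_{n-1}\in\ff$ be distinct and let $x_n=\infty$. Suppose that for every $\bv$ in some basis of $V_0$ there is a $\bv'\in V$ with $\bv'\equiv\bx*\bv$. Then $V$ is a GRS code defined over $\ff$ with evaluation-point sequence $\bx$.
\end{prop}

\begin{proof}
Extend $\bv\mapsto\bv'$ to a linear map $\varphi:V\to V$. Then $\varphi\bv\equiv\bx*\bv$ for all $\bv\in V_0$. The $k-1$ linear equations
$$
(\varphi^e\bg)(n)=0,\qquad 0\leq e\leq k-2,
$$
have a nonzero solution $\bg\in V$. They say that these words $\varphi^e\bg$ lie in $V_0$, so $(\varphi^e\bg)(l)=x_l^e\,\bg(l)$ for $l<n$ and $0\leq e\leq k-1$. Let $\bu$ be $\bg$ with its last entry replaced by $(\varphi^{k-1}\bg)(n)$. Then
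$$
\bu*\ev_k(X^e)=\varphi^e\bg\in V\qquad\mbox{for } 0\leq e\leq k-1,
$$
that is, $\bu*\GRS_k(\bx,\mathbf 1)\subseteq V$. We have $\bu\neq0$, because $\bg$ has weight at least $n-k+1\geq2$. By Lemma \ref{zeros} with $r=k$, the vector $\bu$ has no zeros. So $V$ contains $\GRS_k(\bx,\bu)$, and both codes have dimension $k$.
\end{proof}

\section{Error-correcting pairs}
\label{sec:ecp}

We use the same definition as \cite{mp}.

\begin{defi}
Let $C\subseteq\fq^n$ be a code. Two codes $A,B\subseteq\fqm^n$ form a \emph{$t$-error-correcting pair} ($t$-ECP) for $C$ over $\fqm$ if
$$
\begin{array}{llcll}
\mbox{E.1} & (A*B)\perp C, & \qquad & \mbox{E.3} & d(B^\perp)>t,\\
\mbox{E.2} & k(A)>t, & & \mbox{E.4} & d(A)+d(C)>n.
\end{array}
$$
\end{defi}

\begin{ex}
\label{converse}
Let $C$ be a GRS code with parameters $[n,n-2t,2t+1]$. By Remark \ref{dual} we may write $C^\perp=\GRS_{2t}(\bx,\bu)$. Take $A=\GRS_{t+1}(\bx,\bu)$ and $B=\GRS_t(\bx,\mathbf 1)$. Then $A*B\subseteq C^\perp$, $k(A)=d(B^\perp)=t+1$ and $d(A)+d(C)=n+t+1$. So $(A,B)$ is a $t$-ECP for $C$.
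\end{ex}

\section{Main Theorem}
\label{sec:main}

We now prove the converse of Example \ref{converse}, which is \cite[Theorem 6.2]{mp}.

\begin{thm}
\label{main}
Let $1\leq t\leq n/2-1$. Suppose that $(A,B)$ is a $t$-ECP over $\fqm$ for an $[n,n-2t,2t+1]$ code $C$ over $\fq$. Then $C$ is a GRS code defined over $\fq$, the codes $A$ and $B$ are GRS codes with the same evaluation-point sequence as $C$, and $B=(A*C)^\perp$.
\end{thm}

\begin{proof}
Let $D$ be the span of $C^\perp$ over $\fqm$. It is an $[n,2t]$ MDS code and consists of all vectors of $\fqm^n$ that are orthogonal to $C$. So $A*B\subseteq D$ by E.1.

\medskip
\noindent\emph{Step 1: $A$ and $B$ are MDS.}
By E.3 and Lemma \ref{zeros} with $V=D$, $E=B$ and $r=t$, a nonzero word of $A$ has at most $t$ zeros. Hence $k(A)\leq t+1$, and by E.2 the code $A$ is an $[n,t+1]$ MDS code.

The code $(A*C)^\perp=\{\bb\mid\bb*A\subseteq D\}$ contains $B$. By Lemma \ref{zeros} with $E=A$ and $r=t+1$, its nonzero words have at most $t-1$ zeros, so its dimension is at most $t$. But $k(B)\geq t$ by E.3. Hence $B=(A*C)^\perp$, and this is an $[n,t]$ MDS code.

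\medskip
\noindent\emph{Step 2: the evaluation points.}
For disjoint sets $S,T\subseteq\{2,\ldots,n\}$ with $|S|=t$ and $|T|=t-1$ we have
\begin{equation}
\label{product}
A[S]*B[T]=D[S\cup T],
\end{equation}
because the left side lies in $D$, is $1$ at position $1$ and is $0$ on $S\cup T$.

Since $n\geq 2t+2$, we can fix disjoint sets $I,J\subseteq\{3,\ldots,n-1\}$ with $|I|=t$ and $|J|=t-1$. For $i\in I$ and $j\in J$ put
$$
\begin{array}{lcl}
\ba_i=A[I-i+n], & \qquad & \bb_j=B[J-j+n],\\[2pt]
\ba_i'=A[I-i+2], & & \bb_j'=B[J-j+2].
\end{array}
$$
The right side of (\ref{product}) depends only on the union of $S$ and $T$. Therefore
\begin{equation}
\label{exchange}
\ba_i'*\bb_j=\ba_i*\bb_j'\qquad\mbox{for all } i\in I,\ j\in J.
\end{equation}

Let $l<n$. By Lemma \ref{basis} we can choose $i$ with $\ba_i(l)\neq0$. Define $x_l=\ba_i'(l)/\ba_i(l)$. Then (\ref{exchange}) gives $\bb_j'(l)=x_l\bb_j(l)$ for all $j$. If $t\geq2$, Lemma \ref{basis} also provides a $j$ with $\bb_j(l)\neq0$, and (\ref{exchange}) for this $j$ gives $\ba_i'(l)=x_l\ba_i(l)$ for all $i$. If $t=1$ the latter holds as well, since there is only one $i$. Putting $x_n=\infty$, we obtain
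\begin{equation}
\label{mult}
\ba_i'\equiv\bx*\ba_i\quad\mbox{and}\quad\bb_j'\equiv\bx*\bb_j\qquad\mbox{for all } i\in I,\ j\in J.
\end{equation}

\medskip
\noindent\emph{Step 3: the points are distinct.}
Suppose that $x_l=x_{l'}=\lambda$ for distinct $l,l'<n$. If $l$ and $l'$ are not both in $I$, choose $i\in I$ such that $I\setminus\{i\}$ contains neither. The word $\ba_i'-\lambda\ba_i$ of $A$ is nonzero at $n$, but it vanishes on $I\setminus\{i\}$ and at $l$ and $l'$. These are $t+1$ zeros, contradicting Step 1. If both are in $I$, then $t\geq2$ and neither is in $J$. For any $j\in J$ we find in the same way that $\bb_j'-\lambda\bb_j$ is a nonzero word of $B$ with $t$ zeros, again a contradiction.

\medskip
\noindent\emph{Step 4: the points lie in $\fq\cup\{\infty\}$.}
Let $R=I\cup J$. For $s\in R$ put $\bd_s=D[R-s+n]$ and $\bd_s'=D[R-s+2]$. These words lie in $C^\perp\subseteq\fq^n$, since $D[S]=C^\perp[S]$ by uniqueness. By (\ref{product}), the words $\bd_s,\bd_s'$ are obtained by multiplying $\ba_s,\ba_s'$ by $B[J]$ if $s\in I$, and by multiplying $\bb_s,\bb_s'$ by $A[I]$ if $s\in J$. So (\ref{mult}) gives
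\begin{equation}
\label{multD}
\bd_s'\equiv\bx*\bd_s\qquad\mbox{for all } s\in R.
\end{equation}
For every $l<n$ some $\bd_s(l)$ is nonzero by Lemma \ref{basis}, and hence $x_l=\bd_s'(l)/\bd_s(l)\in\fq$.

\medskip
By (\ref{mult}), (\ref{multD}) and Lemma \ref{basis}, Proposition \ref{criterion} now applies to $A$ and $B$ over $\fqm$, and to $C^\perp$ over $\fq$. All three are GRS codes with evaluation-point sequence $\bx$, and $C^\perp$ is defined over $\fq$. By Remark \ref{dual} the same is true of $C$.
\end{proof}

The uniqueness of the pair, which is \cite[Corollary 6.3]{mp}, follows at once.

\begin{cor}
Let $C$ be as in Theorem \ref{main}, and let $(A,B)$ and $(A',B')$ be $t$-ECPs for $C$, taken over a common extension of $\fq$. Then $A'=\by*A$ and $B'=\by^{-1}*B$ for some $\by$ without zeros.
\end{cor}

\begin{proof}
Use the same $I$ and $J$ for both pairs. By Step 4 the sequence $\bx$ then depends only on $C$. So $A=\GRS_{t+1}(\bx,\bu)$ and $A'=\GRS_{t+1}(\bx,\bu')$ for some $\bu$ and $\bu'$. With $\by=\bu'*\bu^{-1}$ we get $A'=\by*A$ and $B'=(\by*A*C)^\perp=\by^{-1}*B$.
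\end{proof}

\begin{rem}
The proof of Theorem \ref{main} uses neither E.4 nor the finiteness of the fields.
\end{rem}

\section{Earlier proofs}
\label{sec:earlier}

The first proof in \cite{mp} is an induction on $t$. It takes the parameters of the pair from \cite{p96} and settles $t=2$ by a computation with Cauchy matrices over a larger field. The inductive step glues two punctured codes, using D\"ur's description \cite{dur} of all representations of a GRS code. Separate arguments bring $C$ back to $\fq$ and identify $A$ and $B$.

The second proof in \cite{mp} quotes the product Singleton bound \cite{ran} and the classification in \cite{mz} of the pairs that attain it. This is the shortest earlier route that we know. Its difficulty lies in \cite[Theorem 23]{mz}: if $A$ and $B$ are MDS codes of dimension at least two with $k(A*B)=k(A)+k(B)-1\leq n-2$, then they are GRS codes with a common evaluation-point sequence. To prove this, Mirandola and Z\'emor puncture until the dual of $A*B$ has dimension two. They identify the punctured codes by an induction on the dimension that uses an inequality of Cauchy-Davenport type \cite[Lemma 25]{mz}, and they restore the deleted positions by a case analysis \cite[Lemma 26]{mz}. The descent to $\fq$ is still needed afterwards. The method of puncturing and lifting is carried further in \cite{ctz}. For $A=B$ the statement is Castelnuovo's lemma, of which Han and Duan \cite[Lemma 2]{hd} give a short proof, also through a two-dimensional dual code on a subset of the positions.

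Several of our ingredients come from these works and their predecessors.
\begin{itemize}
\item Lemma \ref{zeros} is the classical separation of points by a product of two linear forms, which also underlies the product Singleton bound. The parameters of $A$ in Step 1 are in \cite[Proposition 2.5]{p96}.
\item Products of minimum weight words, as in (\ref{product}), are used in \cite{mz} to show that $A*B$ is MDS. Quadratic relations are read position by position in \cite[Lemma 26]{mz}, once the punctured codes are known to be GRS.
\item Reading evaluation points from the ratio of two minimum weight words is the idea of the attack of Sidelnikov and Shestakov \cite{ss}, where the code is known to be GRS. Its geometric counterpart is Steiner's construction of the rational normal curve, which is used for Castelnuovo's lemma in \cite[Chapter 4, \S3]{gh}.
\item Proposition \ref{criterion} is a variant of \cite[Lemma 25]{mz}, and of the description of a rational normal curve by the $2\times2$ minors of a matrix of linear forms with two rows.
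\end{itemize}
The simplification comes from the order of the argument. The relations (\ref{exchange}) hold at all $n$ positions before any code is known to be GRS, and they already determine $\bx$.

\section{Conclusion}

Theorem \ref{main} and Example \ref{converse} show that, for $1\leq t\leq n/2-1$, an MDS code of minimum distance $2t+1$ has a $t$-ECP exactly when it is a GRS code. The proof needs a count of zeros, the identity (\ref{exchange}), and a nonzero solution of $k-1$ linear equations in $k$ unknowns. It involves no induction on $t$, no puncturing and no auxiliary field extension.

\begin{thebibliography}{99}

\bibitem{ctz}
A.~Couvreur, N.~Tanisali and G.~Z\'emor.
Inverse theorems for MDS codes with small Schur squares.
arXiv:2612.22790, 2026.

\bibitem{dur}
A.~D\"ur.
The automorphism groups of Reed-Solomon codes.
\emph{J. Combin. Theory Ser. A}, 44:69--82, 1987.

\bibitem{gh}
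P.~Griffiths and J.~Harris.
\emph{Principles of Algebraic Geometry}.
Wiley, New York, 1978.

\bibitem{hd}
D.~Han and L.~Duan.
Arcs of size $q+1$ in odd characteristic.
arXiv:2612.37589, 2026.

\bibitem{koetter}
R.~K\"otter.
A unified description of an error locating procedure for linear codes.
In \emph{Proceedings of Algebraic and Combinatorial Coding Theory}, pages 113--117, Voneshta Voda, 1992.

\bibitem{ms}
F.~J. MacWilliams and N.~J.~A. Sloane.
\emph{The Theory of Error-Correcting Codes}.
North-Holland, Amsterdam, 1977.

\bibitem{mp}
I.~M\'arquez-Corbella and R.~Pellikaan.
A characterization of MDS codes that have an error correcting pair.
\emph{Finite Fields Appl.}, 40:224--245, 2016. arXiv:1508.02187.

\bibitem{mz}
D.~Mirandola and G.~Z\'emor.
Critical pairs for the product Singleton bound.
\emph{IEEE Trans. Inform. Theory}, 61:4928--4937, 2015. arXiv:1501.06419.

\bibitem{p92}
R.~Pellikaan.
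On decoding by error location and dependent sets of error positions.
\emph{Discrete Math.}, 106/107:369--381, 1992.

\bibitem{p96}
R.~Pellikaan.
On the existence of error-correcting pairs.
\emph{J. Statist. Plann. Inference}, 51:229--242, 1996.

\bibitem{ran}
H.~Randriambololona.
An upper bound of Singleton type for componentwise products of linear codes.
\emph{IEEE Trans. Inform. Theory}, 59:7936--7939, 2013.

\bibitem{ss}
V.~M. Sidelnikov and S.~O. Shestakov.
On insecurity of cryptosystems based on generalized Reed-Solomon codes.
\emph{Discrete Math. Appl.}, 2:439--444, 1992.

\end{thebibliography}

\end{document}
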